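\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_q}

\title{Optimal Exact-Regenerating Codes at the MSR and MBR Points via Interpolation on Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $[n,k,d]$ exact-regenerating code spreads a file over $n$ nodes so that any
$k$ nodes yield the file and any $d$ nodes can rebuild another. Rashmi, Shah
and Kumar constructed such codes at the minimum bandwidth (MBR) point for all
$[n,k,d]$, and at the minimum storage (MSR) point for all $d\ge 2k-2$, with each
helper sending one symbol.

In this paper, we give a simpler proof of their theorem. Nodes are lines in the
plane, and messages are bivariate polynomials with unconstrained coefficients.
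The MBR code is then a Reed-Solomon code over $\F(x)$. The MSR code is an MBR
code with a second, smaller polynomial added, which a data collector can find
and subtract. One argument covers every $d\ge 2k-2$. It uses only univariate
interpolation and division with remainder, and needs no symmetric block
matrices, systematic form or shortening.

The paper also shows that the MSR code exists over every field with at least
$2n-1$ elements.
\end{abstract}

\section{Introduction}

A distributed storage system must be able to return its file when many nodes
are unavailable, and to replace a lost node cheaply. A Reed-Solomon code does
the first with the least possible storage, but its usual repair procedure
downloads the entire file. The regenerating codes of Dimakis et
al.~\cite{Dimakis} are designed for both tasks.

\subsection{Regenerating Codes}

Let $1\le k\le d\le n-1$. An $[n,k,d]$ \emph{exact-regenerating code} with
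parameters $(\alpha,\beta,B)$ encodes a message of $B$ symbols of the finite
field $\F$ into $\alpha$ symbols on each of $n$ nodes, with two properties.
\begin{enumerate}
\item \emph{Data-reconstruction:} the contents of any $k$ nodes determine the
message.
\item \emph{Exact-regeneration:} the content of any node can be computed from
any $d$ other nodes, called \emph{helpers}, each of which sends $\beta$ symbols.
\end{enumerate}
The code is \emph{linear} if all the maps involved are $\F$-linear. It is
\emph{systematic} if the message symbols appear uncoded on some $k$ nodes.

\subsection{Cut-Set Bound and Striping}

Every such code obeys the cut-set bound~\cite{Dimakis}
\[
B\le\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\]
The resulting tradeoff between $\alpha$ and $\beta$ has two ends, the minimum
bandwidth regenerating (MBR) point and the minimum storage regenerating (MSR)
point. For $\beta=1$ they are
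\begin{align}
\text{MBR:}&\qquad \alpha=d, & B&=kd-\tbinom{k}{2},\label{eq:mbr}\\
\text{MSR:}&\qquad \alpha=d-k+1, & B&=k\alpha.\label{eq:msr}
\end{align}
Encoding several messages side by side (\emph{striping}) multiplies $\alpha$,
$\beta$ and $B$ by the same factor, so it is enough to treat $\beta=1$. The
bound explains why these parameters are optimal. It plays no part in our proofs.

\subsection{Results of the Present Paper}

\paragraph*{Background}
The following is the main result of Rashmi, Shah and Kumar~\cite{RSK}. The
field sizes below include the ranges stated in the first version of that paper,
namely $q\ge 2n$ for MBR codes and $q\ge n^2$ for MSR codes.

\begin{thm}\label{thm:main}
Let $1\le k\le d\le n-1$. There is an explicit linear $[n,k,d]$
exact-regenerating code with $\beta=1$
\begin{enumerate}
\item at the MBR point, over every field with $q\ge n$;
\item at the MSR point, if $d\ge 2k-2$, over every field with $q\ge n(d-k+1)$.
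\end{enumerate}
In both codes, the symbol sent by a helper does not depend on which other
helpers take part.
\end{thm}

\paragraph*{Results Presented Here}
We give a self-contained proof of Theorem~\ref{thm:main} that rests on two
choices. First, we select the message space so that MBR data-reconstruction is
a single Lagrange interpolation. Second, in the MSR code we recover only one of
the two message polynomials by comparing nodes in pairs. Subtracting it leaves
an MBR codeword. The other polynomial may therefore be arbitrarily large, and
$d>2k-2$ needs no separate treatment.

Section~\ref{sec:prior} reviews earlier proofs and credits the ideas we reuse.
Section~\ref{sec:frame} sets up the framework, and Sections~\ref{sec:mbr}
and~\ref{sec:msr} prove the two parts of Theorem~\ref{thm:main}.
Section~\ref{sec:analysis} compares the proof with its predecessors and records
further properties of the codes. Section~\ref{sec:concl} concludes.

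\section{Prior Work}\label{sec:prior}

The product-matrix proof in~\cite{RSK} has three stages. An MBR code is built
from a symmetric matrix with a zero block, and is decoded block by block. An
MSR code for $d=2k-2$ is built from two symmetric matrices, and has its own
decoding argument. Larger $d$ is reached by putting a bigger MSR code in
systematic form and shortening it. We reuse two ideas from~\cite{RSK}. Each MSR
node combines two components using a multiplier of its own, and two nodes can
separate the components at a position they share.

Duursma and Wang~\cite[Sec.~2.4]{DW} rewrite the MSR code for $d=2k-2$ in terms
of symmetric bivariate polynomials. This is the shortest account of that case
we know, and our regeneration step is essentially theirs. They obtain larger
$d$ by shortening. The same description appears in~\cite{PB} and in~\cite{WM},
where it is attributed to earlier work of Eid and Duursma.

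Kurihara and Kuwakado~\cite{KK} avoid shortening, with field size
$q\ge n(d-k+1)$. Their construction is the closest to our MSR code. It combines
a large symmetric block, of the same shape as the MBR message matrix
of~\cite{RSK}, with a small symmetric block of order $k-1$. They distinguish
five types of message matrix. In the general type, the decoder solves for two
groups of sub-blocks and then invokes the reconstruction theorem of~\cite{RSK}
for $d=2k-2$. Lin, Chung, Han and Al-Naffouri~\cite{LCHA} also give a direct
product-matrix construction for all $d\ge2k-2$, with encoding matrices that
reduce the field size. We have not consulted the full text of~\cite{LCHA}, so
our detailed comparison is with~\cite{RSK,DW,KK}.

The geometric ingredients are also known. The identity in part 1 of
Lemma~\ref{lem:lines} underlies the key distribution schemes
of~\cite{Blom,Blundo}. Interpolation at the crossing points of lines goes back
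to Chung and Yao~\cite{CY}, and is used for secret sharing in~\cite{TD}. Ng and
Paterson~\cite{NP} take the tangents of a conic as the nodes of a storage code
with $k=d=2$. Wang and Zhang~\cite{WZ} use bivariate polynomials for
cooperative repair at minimum bandwidth. We have not seen the message space of
Section~\ref{sec:frame} used for regenerating codes, nor the reduction of MSR
decoding to MBR decoding in Theorem~\ref{thm:msrrec}.

\section{The Common Framework}\label{sec:frame}

The nodes are labelled by a set $A\subseteq\F$ of $n$ elements. Node $a$ is
associated with the line $y=ax-a^2$, which we parametrize as
$t\mapsto(a+t,\,at)$. The restriction of $P\in\F[x,y]$ to this line is
\[
P_a(t)=P(a+t,\,at).
\]
Messages are taken from the spaces
\[
V_m=\operatorname{span}_{\F}\{x^iy^j:\ i,j\ge0,\ \ i+j<m,\ \ j<k\},
\]
with one message symbol as the coefficient of each monomial. Counting monomials
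by their power of $y$ gives
\begin{equation}\label{eq:dim}
\dim V_m=\sum_{j=0}^{k-1}(m-j)=km-\tbinom{k}{2}\qquad\text{for } m\ge k-1.
\end{equation}
The zero polynomial has degree $-\infty$, and $V_0=\{0\}$.

\begin{lem}\label{lem:lines}
Let $P\in V_m$.
\begin{enumerate}
\item For all $a,b\in\F$, we have $\deg P_a<m$ and $P_a(b)=P_b(a)$.
\item $P$ can be recovered from its restrictions $P_a$ for any $k$ distinct
values of $a$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
The total degree of $P$ is less than $m$, and both $P_a(b)$ and $P_b(a)$ equal
$P(a+b,ab)$. This proves part 1. For part 2, regard $P$ as a polynomial in $y$
of degree less than $k$ over the field $\F(x)$. Since
\[
P(x,\,ax-a^2)=P_a(x-a),
\]
we know its values at $k$ distinct elements $ax-a^2$ of this field. Lagrange
interpolation gives $P$.
\end{IEEEproof}

\section{The MBR Code Construction}\label{sec:mbr}

Let $q\ge n$, and let $A$ be any $n$ elements of $\F$. The message is a
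polynomial $P\in V_d$, and node $a$ stores the $d$ coefficients of $P_a$.
By~\eqref{eq:dim}, the parameters are those of~\eqref{eq:mbr}.

\begin{thm}[MBR Exact-Regeneration]\label{thm:mbrreg}
Any node $f$ can be regenerated from any $d$ other nodes, each sending one
symbol.
\end{thm}

\begin{IEEEproof}
Helper $h$ sends $P_h(f)$, which equals $P_f(h)$. These $d$ values determine
$P_f$, whose degree is less than $d$.
\end{IEEEproof}

\begin{thm}[MBR Data-Reconstruction]\label{thm:mbrrec}
The message can be recovered from any $k$ nodes.
\end{thm}

\begin{IEEEproof}
This is part 2 of Lemma~\ref{lem:lines}.
\end{IEEEproof}

\section{The MSR Code Construction}\label{sec:msr}

Let $d\ge 2k-2$ and $\alpha=d-k+1$, so that $\alpha\ge k-1$. Fix a polynomial
$\lambda(t)$ of degree $\alpha$ that takes distinct values at the $n$ elements
of $A$. When $q\ge n\alpha$, one such choice is
\[
\lambda(t)=t^\alpha,\qquad A=\{0,1,g,\dots,g^{n-2}\},
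\]
where $g$ is a primitive element of $\F$. The $\alpha$-th powers are distinct
because $(n-2)\alpha<q-1$.

The message is a pair $(P,Q)\in V_\alpha\times V_{k-1}$. Node $a$ stores the
$\alpha$ coefficients of
\begin{equation}\label{eq:code}
c_a(t)=P_a(t)+\lambda(a)\,Q_a(t),
\end{equation}
which has degree less than $\alpha$. By~\eqref{eq:dim},
\[
B=k\alpha-\tbinom k2+k(k-1)-\tbinom k2=k\alpha,
\]
so the parameters are those of~\eqref{eq:msr}.

\begin{thm}[MSR Exact-Regeneration]\label{thm:msrreg}
Any node $f$ can be regenerated from any $d$ other nodes, each sending one
symbol.
\end{thm}

\begin{IEEEproof}
Helper $h$ sends $c_h(f)$, which equals $P_f(h)+\lambda(h)Q_f(h)$ by part 1 of
Lemma~\ref{lem:lines}. These $d$ values determine the polynomial
$P_f+\lambda Q_f$, whose degree is less than $\alpha+k-1=d$. Dividing it by
$\lambda$ gives the quotient $Q_f$ and the remainder $P_f$, and hence $c_f$.
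\end{IEEEproof}

\begin{thm}[MSR Data-Reconstruction]\label{thm:msrrec}
The message can be recovered from any set $K$ of $k$ nodes.
\end{thm}

\begin{IEEEproof}
Fix $a\in K$. For each of the $k-1$ other nodes $b\in K$, part 1 of
Lemma~\ref{lem:lines} gives
\begin{equation}\label{eq:diff}
Q_a(b)=\frac{c_a(b)-c_b(a)}{\lambda(a)-\lambda(b)}.
\end{equation}
These values determine $Q_a$, whose degree is less than $k-1$, and hence also
$P_a=c_a-\lambda(a)Q_a$. As this holds for every $a\in K$, part 2 of
Lemma~\ref{lem:lines} recovers $P$ and $Q$.
\end{IEEEproof}

In both codes every operation is $\F$-linear, and a helper evaluates its stored
polynomial at the label of the failed node, whoever the other helpers are. This
completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The argument includes $k=1$, where $Q=0$. The hypothesis $d\ge2k-2$ is used only
to ensure that $Q_a$ fits in $\alpha$ symbols and that~\eqref{eq:dim} applies
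to $V_\alpha$.
\end{remark}

\subsection{An Example for the MSR Code}

Take $[n,k,d]=[7,3,5]$, so that $d>2k-2$, $\alpha=3$ and $B=9$. Cubing is
injective on $\mathbb F_{11}$, so we may use this field with $\lambda(t)=t^3$
and $A=\{1,\dots,7\}$. The message symbols are the coefficients of
$1,x,x^2,y,xy,y^2$ in $P$ and of $1,x,y$ in $Q$. For $P=x+y^2$ and $Q=y$, node
$a$ stores $a+(1+a^4)t+a^2t^2$. In particular,
\[
c_1=1+2t+t^2,\qquad c_2=2+6t+4t^2,\qquad c_3=3+5t+9t^2.
\]

To regenerate node $1$, the helpers $2,3,4,5,6$ send $1,6,2,7,8$. The
interpolating polynomial is $(1+t+t^2)+t^3\cdot t$. Thus $P_1=1+t+t^2$ and
$Q_1=t$, and their sum is $c_1$.

To reconstruct from nodes $1,2,3$, we use~\eqref{eq:diff} to find $Q_1(2)=2$
and $Q_1(3)=3$, so $Q_1=t$. Likewise $Q_2=2t$ and $Q_3=3t$. Subtraction leaves
$P_a=a+t+a^2t^2$ for $a=1,2,3$. So $P$ takes the value $x+(ax-a^2)^2$ and $Q$
takes the value $ax-a^2$ at $y=ax-a^2$. Interpolation in $y$ returns $P=x+y^2$
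and $Q=y$.

\section{Analysis and Advantages of the Codes}\label{sec:analysis}

Nothing in this section is needed for the proof of Theorem~\ref{thm:main}.

\subsection{Comparison with Earlier Proofs}

In our notation, the MSR decoders of~\cite{RSK,DW} recover \emph{both}
restrictions $P_a$ and $Q_a$ from the $k-1$ points where line $a$ meets the
other lines. This requires $\alpha\le k-1$, and so confines the argument to
$d=2k-2$. The shortening in~\cite{RSK,DW} and the preliminary block eliminations
in~\cite{KK} both serve to return to that case. In Theorem~\ref{thm:msrrec},
only $Q_a$ comes from the crossing points. The restriction $P_a$ comes from the
full content of the node, so no reduction to $d=2k-2$ is needed.

This would gain little if recovering $P$ from its restrictions were laborious.
The spaces $V_m$ make it a single interpolation, the same for every $m$. Part 2
of Lemma~\ref{lem:lines} thus replaces both the block-by-block MBR decoder and
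the last stage of the MSR decoder. The symmetry of the message matrices is
replaced by the fact that two lines meet in a point.

\subsection{Product-Matrix and Systematic Forms}

Put
\[
F(s,t)=P(s+t,st)+\lambda(s)\,Q(s+t,st),
\]
omitting the second term for the MBR code. This polynomial has degree less than
$d$ in $s$ and less than $\alpha$ in $t$, and node $a$ stores $F(a,t)$. Let $M$
be its $d\times\alpha$ coefficient matrix, and let $\Psi$ be the Vandermonde
matrix with rows $(1,a,\dots,a^{d-1})$ for $a\in A$. Then the stored array is
$\Psi M$, and a helper sends the inner product of its row with
$(1,f,\dots,f^{\alpha-1})$. Both codes therefore have product-matrix form, and
each node is described by one field element.

The entries of our $M$ are fixed linear combinations of the message symbols,
and in general they do not follow the pattern of~\cite{RSK}. For example, let
$d\ge k+2$ and let $q$ be odd. The MBR message $P=x^2y^{k-1}$ gives $s^kt^k$ the
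coefficient $2$, whereas this position lies in the zero block of~\cite{RSK}.
That paper also permits encoding matrices other than Vandermonde ones. We do
not treat them, since Theorem~\ref{thm:main} does not require them.

Either code can be made systematic on any $k$ nodes. By data-reconstruction,
the symbols on those nodes are linear functions of the message with rank $B$.
Choose $B$ independent ones and use them as the message coordinates. The set of
codewords, and hence the repair procedure, is unchanged.

\subsection{Field Size}

The MSR proof allows any $\lambda$ of degree $\alpha$ that is injective on $A$.
A search over one coefficient then gives a field size linear in $n$ in every
characteristic. In characteristic two, the smaller bound $q>n$ was already
known; see the discussion in~\cite{Raviv}.

\begin{prop}
The MSR code of Section~\ref{sec:msr} exists over every field with $q\ge2n-1$.
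\end{prop}

\begin{IEEEproof}
If $\alpha=1$, take $\lambda(t)=t$. Otherwise consider
$\lambda(t)=t^\alpha+\gamma t$ with $\gamma\in\F$. Each of the $\binom q2$ pairs
of distinct elements $a,b$ satisfies $\lambda(a)=\lambda(b)$ for exactly one
$\gamma$. Hence some $\gamma$ has at most $(q-1)/2$ such pairs. Deleting one
element of each pair leaves at least $(q+1)/2\ge n$ elements on which $\lambda$
is injective.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

We have given a short proof that explicit exact-regenerating codes with
$\beta=1$ exist at the MBR point for all $[n,k,d]$ and at the MSR point for all
$d\ge2k-2$. Both codes restrict polynomials to the lines $y=ax-a^2$.
Regeneration interpolates along one line, and data-reconstruction interpolates
across $k$ lines. At the MSR point, the only further steps are one division
during regeneration and the removal of $Q$ during reconstruction.

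\end{document}
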